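\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,cite,enumerate,indentfirst}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{problem}{Problem}[section]
\newtheorem{prop}{Proposition}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cay}{\mathrm{Cay}}

\title{\bf Multipliers and distance-regular Cayley graphs over
$\mathbb{Z}_n\oplus\mathbb{Z}_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Miklavi\v{c} and Poto\v{c}nik determined the distance-regular circulants and
asked for similar classifications over other groups. Zhan, Huang and Lu
[Electron. J. Combin. 33(1) (2026) \#P1.14] settled the case of
$\Z_n\oplus\Z_p$, where $p$ is an odd prime dividing $n$, by combining Fourier
analysis with results on Schur rings, antipodal covers, difference sets and
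finite geometry. We give a short, self-contained proof of their theorem. It
rests on the Frobenius congruence in the group ring and on counting common
neighbors. It uses no quotient, halved or dual graphs, and no earlier
classification.

\par\vspace{2mm}
\noindent{\bfseries Keywords:} Distance-regular graph, Cayley graph, Schur
ring, multiplier
\par\vspace{1mm}
\noindent{\bfseries 2010 MSC:} 05E30, 05C25
\end{abstract}

\section{Introduction}\label{sec:intro}

Distance-regularity is a combinatorial substitute for a high degree of
symmetry, and it links graph theory with codes, designs and association schemes
\cite{BCN89,DKT16}. Many of the standard examples, such as the Hamming graphs
and the Paley graphs, admit a regular abelian group of automorphisms. This
raises the question of which groups can act in this way, and on which graphs.

All groups in this paper are finite, and abelian groups are written additively.
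Given an abelian group $G$ and a set $S=-S\subseteq G\setminus\{0\}$, the
\textit{Cayley graph} $\Cay(G,S)$ has the elements of $G$ as its vertices, with
$g$ joined to $h$ when $h-g\in S$. It is connected exactly when $S$ generates
$G$. The following problem, which makes sense for non-abelian groups as well,
is due to Miklavi\v{c} and Poto\v{c}nik \cite{MP07}.

\begin{problem}\label{prob:main}
Given a family of groups, find all distance-regular Cayley graphs over its
members.
\end{problem}

For cyclic groups the answer was found in \cite{MP03}. It consists of the
cycles, the complete and complete multipartite graphs, the graphs
$K_{m,m}-mK_2$ with $m$ odd, and the Paley graphs of prime order. Dihedral
groups were treated in \cite{MP07}, and Miklavi\v{c} and \v{S}parl \cite{MS14}
dealt with abelian groups under a minimality condition on $S$.

For abelian groups of rank two, Leifman and Muzychuk \cite{LM05} described the
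strongly regular Cayley graphs over $\Z_{p^a}\oplus\Z_{p^a}$, and Zhan, Lu and
Huang \cite{ZLH23} solved Problem \ref{prob:main} for $\Z_{p^a}\oplus\Z_p$,
where $p$ is an odd prime. The latter result was then extended as follows.

\begin{theorem}[Zhan, Huang and Lu \cite{ZHL26}]\label{thm:main}
Suppose that the odd prime $p$ divides $n$. A Cayley graph over
$\Z_n\oplus\Z_p$ is distance-regular precisely when it is, up to isomorphism,
one of the following:
\begin{enumerate}[(i)]\setlength{\itemsep}{0pt}
\item $K_{np}$;
\item a complete multipartite graph $K_{t\times m}$, with $t\geq2$ parts of
size $m$ and $tm=np$;
\item $K_{\frac{np}{2},\frac{np}{2}}-\frac{np}{2}K_2$, a complete bipartite
graph with a perfect matching deleted, where $n\equiv2\pmod4$;
\item $\Cay(\Z_p\oplus\Z_p,(H_1\cup\cdots\cup H_r)\setminus\{0\})$, where
$H_1,\ldots,H_r$ are distinct subgroups of order $p$ and $2\leq r\leq p-1$.
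\end{enumerate}
Each graph in (iv) is strongly regular with parameters
$(p^2,r(p-1),p+r^2-3r,r^2-r)$, and is the line graph of a transversal design
$TD(r,p)$.
\end{theorem}

The proof in \cite{ZHL26} disposes of the primitive graphs by the theorems of
Wielandt and Kochend\"orffer on Schur rings. It handles the imprimitive ones
through their antipodal quotients and halved graphs. This requires the
classifications over cyclic groups and over $\Z_p\oplus\Z_p$, non-existence
theorems for antipodal covers, $Q$-polynomial duality, results on polynomial
addition sets and relative difference sets, and a bound on directions in the
affine plane.

The purpose of this paper is to prove Theorem \ref{thm:main} without any of
these results. The main observation is that the multiplier arguments
classically used for primitive Schur rings apply directly to imprimitive
distance-regular graphs too. If $n$ has a prime divisor $q\neq p$, we raise $S$
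to the $q$-th power in the group ring and reduce modulo $q$. If $n$ is a power
of $p$, we show that $S$ is fixed by all multipliers and count common neighbors
inside the subgroup $\Z_p\oplus\Z_p$. From the theory of distance-regular
graphs we assume only the basic properties of intersection numbers.

Several ingredients are not new, although we prove all of them. The multiplier
theorems are those of Schur and Wielandt, and their use for a cyclic Sylow
subgroup follows Wielandt \cite[Chapter IV]{W64}. The three graph-theoretic
lemmas in Sections \ref{sec:prelim} and \ref{sec:sub} are forms of known
results, credited where they appear. The choice of a least multiplier in Lemma
\ref{lem:rational} was made for $\Z_p\oplus\Z_p$ in
\cite[Lemma 3.1]{ZLH23}. The count in Lemma \ref{lem:higher} is close to one
used by Muzychuk and Ponomarenko \cite[Section 5]{MP16} for Schur rings over
$\Z_2\oplus\Z_{2^a}$.

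Section \ref{sec:prelim} fixes notation and recalls the multiplier theorems.
Section \ref{sec:sub} contains two lemmas on subgroups. Groups with a cyclic
Sylow subgroup are the subject of Section \ref{sec:sylow}. In Section
\ref{sec:main} we treat $\Z_{p^a}\oplus\Z_p$ and deduce Theorem
\ref{thm:main}.

\section{Distance-regular graphs and Schur rings}\label{sec:prelim}

This section collects the background that we need.

\subsection{Distance-regular graphs}

A connected graph with distance function $\partial$ and diameter $d$ is
\textit{distance-regular} if there are constants $c_i,a_i,b_i$ such that,
whenever $\partial(x,y)=i$, the vertex $y$ has exactly $c_i$, $a_i$ and $b_i$
neighbors at distance $i-1$, $i$ and $i+1$ from $x$, respectively. Put $k=b_0$,
$\lambda=a_1$ and $\mu=c_2$, and let $k_i$ be the number of vertices at
distance $i$ from a given vertex. We use the following standard facts
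\cite[Section 4.1]{BCN89}:
\[
a_i+b_i+c_i=k,\qquad k_ib_i=k_{i+1}c_{i+1},\qquad b_{i+1}\leq b_i,\qquad
c_i\leq c_{i+1}.
\]
We count complete graphs among the complete multipartite graphs. If $d\geq2$
and $\mu=k$, then $d=2$ and non-adjacent vertices have equal neighborhoods, so
the graph is complete multipartite.

{\flushleft\bf Notation.} Until the proof of Theorem \ref{thm:main},
$\Gamma=\Cay(G,S)$ is a distance-regular Cayley graph over an abelian group
$G$, with the parameters above. The sets
$S_i=\{g\in G\mid\partial(0,g)=i\}$, $0\leq i\leq d$, are the \textit{layers}
of $\Gamma$. For $X,Y\subseteq G$ and $m\in\Z$, we write
$X+Y=\{x+y\mid x\in X,\ y\in Y\}$ and $mX=\{mx\mid x\in X\}$. The common
neighbors of $0$ and $x$ form the set $S\cap(x+S)$.

\medskip
The first lemma is well known; see \cite[Proposition 5.1.1]{BCN89} and
\cite[Lemma 2.2]{ZLH23}.

\begin{lemma}\label{lem:taylor}
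If $k_2=k\geq3$ and $d\geq3$, then $|G|=2k+2$.
\end{lemma}

\begin{proof}
Here $b_1=\mu$, so each vertex of $S$ is non-adjacent to exactly $\mu$ others
in $S$. If $\mu=1$, two non-adjacent vertices of $S$ would have $k-1\geq2$
common neighbors in $S\cup\{0\}$, which is absurd. Hence $\mu\geq2$.

Fix $w\in S_3$ and let $C=\{y\in S\mid\partial(y,w)=2\}\neq\varnothing$. For
$y\in C$, the $\mu$ common neighbors of $y$ and $w$ lie in $S_2$. As
$b_1=\mu$, every neighbor of $y$ in $S_2$ is therefore adjacent to $w$. Call a
pair $y\in C$, $y'\in S\setminus C$ \textit{mixed}. By the above, a mixed pair
has no common neighbor in $S_2$. So an adjacent mixed pair has $\lambda-1$
common neighbors in $S$. Since $S$ induces a $\lambda$-regular graph,
\begin{equation}\label{eq:twin}
\text{any third vertex of $S$ is adjacent to both members of this pair or to
neither.}
\end{equation}
A non-adjacent mixed pair would have a common neighbor in $S$, because
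$\mu\geq2$. That neighbor would form an adjacent mixed pair with one member,
and the other member would violate \eqref{eq:twin}. Thus all mixed pairs are
adjacent. If $C\neq S$, then \eqref{eq:twin} makes $S$ a clique, which it is
not.

Hence $C=S$, and $w$ is adjacent to all $k$ vertices of $S_2$. So $d=3$, and
every vertex of $S_3$ has neighborhood $S_2$. As $\mu=b_1<k$, there is only one
such vertex.
\end{proof}

\subsection{Multipliers}

Write $[g]$ for the basis element of the group ring $\Z G$ corresponding to
$g$, so that $[g][h]=[g+h]$, and put $\underline{X}=\sum_{x\in X}[x]$. The
distance matrices of $\Gamma$ span an algebra \cite[Section 4.1]{BCN89}.
Equivalently, $\underline{S_0},\ldots,\underline{S_d}$ span a subring of
$\Z G$, a \textit{Schur ring}. So if $X$ is a union of layers, the coefficients
of each power $\underline{X}^j$ are constant on layers. For a prime $q$, let
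$X^{[q]}$ be the set of all $g$ such that the coefficient of $[g]$ in
$\underline{X}^q$ is not divisible by $q$.

\begin{lemma}[Schur, Wielandt {\cite[Chapter IV]{W64}}]\label{lem:schur}
Let $X$ be a union of layers.
\begin{enumerate}[(i)]\setlength{\itemsep}{0pt}
\item The subgroup $\langle X\rangle$ is a union of layers.
\item For every prime $q$, the set $X^{[q]}$ is a union of layers. It consists
of those $g$ for which $|\{x\in X\mid qx=g\}|$ is not divisible by $q$.
\item If $m$ is prime to $|G|$, then multiplication by $m$ permutes the layers.
\end{enumerate}
\end{lemma}

\begin{proof}
The subgroup $\langle X\rangle$ is the union of the supports of the powers of
$\underline{X}$, which gives (i). The congruence
$\underline{X}^q\equiv\sum_{x\in X}[qx]\pmod q$ gives (ii). If $q\nmid|G|$,
then by (ii) the $d+1$ disjoint non-empty sets $qS_i=S_i^{[q]}$ are unions of
layers, so each is a single layer. Taking $m>0$ and factoring it into primes,
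we obtain (iii).
\end{proof}

\section{Subgroups and imprimitivity}\label{sec:sub}

In this section we describe two situations in which a subgroup of $G$ restricts
the shape of $\Gamma$. The first lemma is a graph version of the theorem on a
separating subgroup of Evdokimov and Ponomarenko \cite{EP05}; see also
\cite[Section 2]{MP16}.

\begin{lemma}\label{lem:cosets}
Let $K$ be a non-trivial proper subgroup of $G$. If $S\setminus K$ is a union
of cosets of $K$, then $\Gamma$ is complete multipartite.
\end{lemma}

\begin{proof}
We may assume that $d\geq2$, so that $b_1\geq1$. The set $S\setminus K$ is
non-empty, and for every vertex of $K$ it is the set of neighbors outside $K$.
Put $X=K\setminus(S\cup\{0\})$. A vertex of $S\setminus K$ is adjacent to all
of $X$, whence $X\subseteq S_2$ and $|X|\leq b_1$. A vertex of $S\cap K$ has
$b_1$ neighbors in $S_2$. They all lie in $K$, so they make up the whole of
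$X$. Since $K\neq\{0\}$, it follows that $X\neq\varnothing$, whether or not
$S\cap K$ is empty. Any vertex of $X$ is adjacent to all of $S$, and so
$\mu=k$.
\end{proof}

The second lemma is Smith's theorem on imprimitive graphs
\cite[Theorem 4.2.1]{BCN89}, in a form that also identifies the block.

\begin{lemma}\label{lem:smith}
Suppose that $k\geq3$. If a non-trivial proper subgroup $H$ of $G$ is a union
of layers, then one of the following holds:
\begin{enumerate}[(i)]\setlength{\itemsep}{0pt}
\item $\Gamma$ is complete multipartite;
\item $\Gamma$ is bipartite;
\item $d\geq3$, $H=S_0\cup S_d$, $S+S_d\subseteq S_{d-1}$ and
$k_{d-1}=k(|H|-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $i\geq1$ be least with $S_i\subseteq H$. As $S$ generates $G$, we have
$i\geq2$.

Suppose that $i=2$. Then vertices in different cosets of $H$ are adjacent as
soon as their distance is at most $2$. If $S$ lies in a single coset, then $H$
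has index $2$ because $S=-S$, and (ii) holds. Otherwise, take $x\in S_2$ and a
neighbor $s\in S$ of $x$. Every $t\in S\setminus(s+H)$ is adjacent to $s$, and
hence to $x$. Repeating this with one such $t$ in place of $s$, we see that $x$
is adjacent to all of $S$. Thus $\mu=k$, and (i) holds.

Suppose that $i\geq3$. Then distinct vertices of $H$ are at distance at least
$3$, so $a_i=0$ and no vertex has two neighbors in $S_i$. Hence $b_{i-1}=1$. If
$i<d$, then also $c_{i+1}=1$, and $k=b_i+c_i\leq b_{i-1}+c_{i+1}=2$, a
contradiction. So $i=d$, $H=S_0\cup S_d$, $c_d=k$ and $b_{d-1}=1$, which gives
(iii).
\end{proof}

\section{Distance-regular Cayley graphs over abelian groups with a cyclic
Sylow subgroup}\label{sec:sylow}

The proposition below proves Theorem \ref{thm:main} whenever $n$ is not a power
of $p$. It places no restriction on the rank of $G$, and it also applies to all
cyclic groups of composite order.

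\begin{prop}\label{prop:sylow}
Let $q$ be a prime such that $G$ has a non-trivial cyclic Sylow $q$-subgroup
and $|G|\neq q$. Assume that $k\geq3$, and that $q=2$ or $|G|$ is odd. Then
$\Gamma$ is complete multipartite, or $\Gamma\cong K_{m,m}-mK_2$ with
$m=|G|/2$ odd.
\end{prop}

\begin{proof}
The subgroup $P=\{g\in G\mid qg=0\}$ has order $q$. For $s\in S$, the equation
$qx=qs$ has $|S\cap(s+P)|$ solutions $x\in S$, and this number lies between $1$
and $q$. By Lemma \ref{lem:schur}, both
\[
S^{[q]}=\{qs\mid s\in S,\ s+P\not\subseteq S\}\qquad\text{and}\qquad
H=\langle S^{[q]}\rangle
\]
are unions of layers. Moreover $H\subseteq qG\neq G$.

If $H=\{0\}$, then $S\setminus P$ is a union of cosets of $P$, and Lemma
\ref{lem:cosets} applies. So we may choose $s\in S$ with $0\neq qs\in S^{[q]}$.
It remains to examine alternatives (ii) and (iii) of Lemma \ref{lem:smith}.

{\flushleft\bf Case A.} $\Gamma$ is bipartite.

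Then $|G|$ is even, so $q=2$, and $2s\in S_2$. The coefficient of $[2s]$ in
$\underline{S}^2$ is $\mu$, so $\mu$ is odd and $S_2\subseteq S^{[2]}$. Hence
\[
\frac{k(k-1)}{\mu}=k_2\leq|S^{[2]}|\leq k,
\]
that is, $\mu\geq k-1$. If $\mu=k$, then $\Gamma$ is complete multipartite. If
$\mu=k-1$, then $k_2=k$ and $b_2=1$, so $|G|=2k+2$ by Lemma \ref{lem:taylor}. A
$k$-regular bipartite graph of this order is $K_{m,m}-mK_2$, and $m=k+1=\mu+2$
is odd.

{\flushleft\bf Case B.} Alternative (iii) holds.

Then $qs\in S_d$, so $q\geq d\geq3$. Hence $|G|$ is odd, $|H|\geq3$ and
$k_{d-1}\geq2k$. Since $s\notin H$ and $0\neq qs\in H$, the order of $s$ is
$qe$ for some odd $e>1$. The unit group of $\Z_{qe}$ is larger than that of
$\Z_q$, and every unit modulo $qe$ lifts to a unit modulo $|G|$. So there is an
integer $\ell$ prime to $|G|$ with $\ell\equiv1\pmod q$ and $\ell s\neq s$. Now
$\ell s-s$ is a non-zero multiple of $qs$, so it lies in $S_d$, and therefore
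$\ell s\in S_{d-1}$. Lemma \ref{lem:schur} (iii) yields $\ell S=S_{d-1}$. Thus
$k_{d-1}=k$, a contradiction.
\end{proof}

\section{Distance-regular Cayley graphs over
$\mathbb{Z}_n\oplus\mathbb{Z}_p$}\label{sec:main}

In this section $p$ is an odd prime. Three lemmas settle the case where $n$ is
a power of $p$, after which Theorem \ref{thm:main} follows quickly.

\begin{lemma}\label{lem:lines}
Let $H_1,\ldots,H_r$ be distinct subgroups of order $p$ in $\Z_p\oplus\Z_p$,
and let $R=(H_1\cup\cdots\cup H_r)\setminus\{0\}$. For $x\neq0$,
\[
|R\cap(x+R)|=
\begin{cases}
p+r^2-3r,&\text{if }x\in R,\\
r^2-r,&\text{if }x\notin R.
\end{cases}
\]
\end{lemma}

\begin{proof}
We count the expressions $x=y+z$ with $y,z\in R$. For $i\neq j$ there is
exactly one way to write $x=y+z$ with $y\in H_i$ and $z\in H_j$, and both terms
are non-zero if and only if $x\notin H_i\cup H_j$. This gives $(r-1)(r-2)$
expressions if $x\in R$, and $r(r-1)$ otherwise. If $x\in H_i$, there are $p-2$
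further expressions inside $H_i$.
\end{proof}

In the next two lemmas $G=\Z_{p^a}\oplus\Z_p$ with $a\geq1$. Any inverse-closed
generating set of $G$ has at least four elements, so $k\geq4$. Put
\[
E=\{g\in G\mid pg=0\}\cong\Z_p\oplus\Z_p,\qquad
P=p^{a-1}\Z_{p^a}\oplus\{0\},\qquad T=S\setminus E.
\]
If $g\notin E$, then $\langle pg\rangle$ is a non-trivial subgroup of the
cyclic group $p\Z_{p^a}\oplus\{0\}$, so it contains $P$. Thus every element of
$g+P$ has the form $(1+jp)g$. Consequently,
\begin{equation}\label{eq:period}
\text{if $\ell S=S$ for all $\ell\equiv1\!\!\pmod p$, then $T+P=T$.}
\end{equation}

\begin{lemma}\label{lem:rational}
We have $mS=S$ for every integer $m$ prime to $p$.
\end{lemma}

\begin{proof}
Suppose not, and let $m$ be the least positive counterexample. One of the sums
$1+(m-1)$ and $2+(m-2)$ has both terms positive and prime to $p$. By
minimality, $mS\subseteq S+S$, and so $mS=S_2$ by Lemma \ref{lem:schur} (iii).
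In particular $k_2=k$. As $|G|$ is odd, Lemma \ref{lem:taylor} gives $d=2$, and
hence $|G|=2k+1$.

Multiplication by $m$ now interchanges $S$ and $S_2$, and maps $\Gamma$ onto
its complement. Two adjacent vertices of the complement have
$|G|-2-2k+\mu=\mu-1$ common neighbors there, so $\lambda=\mu-1$. Together with
$\mu=b_1=k-1-\lambda$, this shows that $\mu=k/2=(|G|-1)/4$.

An integer $\ell\equiv1\pmod p$ acts on $G$ with odd order, so it cannot
interchange $S$ and $S_2$. By \eqref{eq:period}, $T+P=T$. Hence $T$ consists of
common neighbors of $0$ and any non-zero $u\in P$. Since $T$ and $mT$ partition
$G\setminus E$, we obtain
\[
\frac{|G|-p^2}{2}=|T|\leq\max\{\lambda,\mu\}=\frac{|G|-1}{4}.
\]
Thus $|G|<2p^2$, which means that $|G|=p^2$.

Finally, let $\chi$ be a non-trivial character of $G$ and put
$\theta=\chi(\underline{S})$, so that $\chi(\underline{S_2})=-1-\theta$.
Applying $\chi$ to
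$\underline{S}^2=k[0]+\lambda\underline{S}+\mu\underline{S_2}$ gives
$(2\theta+1)^2=2k+1=p^2$. So $\theta$ is rational, and it equals its Galois
conjugate $\chi(\underline{mS})=-1-\theta$. Then $2\theta+1=0$, a
contradiction.
\end{proof}

\begin{lemma}\label{lem:higher}
If $a\geq2$, then $\Gamma$ is complete multipartite.
\end{lemma}

\begin{proof}
Here $E\neq G$, so $T\neq\varnothing$. By Lemma \ref{lem:rational} and
\eqref{eq:period}, $T+P=T$, and $S\cap E$ consists of the non-zero elements of
some number $r$ of subgroups of order $p$. In view of Lemma \ref{lem:cosets},
we may assume that $S\setminus P$ is not a union of cosets of $P$. So there are
$y\in S\setminus P$ and $u\in P\setminus\{0\}$ with $y+u\notin S$, and
necessarily $y\in E$. Note that $u\in S\cup S_2$, because the vertices of $T$
are adjacent to both $0$ and $u$.

We claim that some $x\in E\setminus P$ lies in the same layer as $u$. If
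$u\in S$, take $x=y$. If $u\in S_2$, take $x=y+u$; we must check that $0$ and
$x$ have a common neighbor. For $r\geq2$ this follows from Lemma
\ref{lem:lines}. For $r=1$, the vertices $0$ and $y$ have only $p-2$ common
neighbors in $E$. On the other hand $\lambda\geq p$, since for $t\in T$ we have
$2t\in T$, and the whole coset $2t+P$ is adjacent to both $0$ and $t$. So $0$
and $y$ have a common neighbor $z\notin E$. Then $z-x\in(z-y)+P\subseteq T$,
and $z$ is adjacent to $x$ as well. This proves the claim.

By distance-regularity, the pairs $\{0,x\}$ and $\{0,u\}$ have equally many
common neighbors. By Lemma \ref{lem:lines}, they also have equally many inside
$E$. Comparing the numbers outside $E$, we find that
\[
|T\cap(x+T)|=|T\cap(u+T)|=|T|.
\]
Thus $T$ is invariant under translation by $\langle x\rangle+P=E$, and Lemma
\ref{lem:cosets} applies with $K=E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
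The graphs in (i)--(iii) are plainly distance-regular. For the graph in (iv),
Lemma \ref{lem:lines} shows that it is strongly regular with the stated
parameters. Take the cosets of $H_1,\ldots,H_r$ as points, grouped according to
the subgroup, and take the sets $\{g+H_1,\ldots,g+H_r\}$ as lines. Cosets of
different subgroups share exactly one element, so this is a transversal design
$TD(r,p)$. The lines given by $g\neq h$ meet exactly when $g-h$ lies in some
$H_i$, so its line graph is the graph in (iv).

Conversely, let $\Gamma=\Cay(G,S)$ be distance-regular, where
$G=\Z_n\oplus\Z_p$. Since $G$ maps onto $\Z_p\oplus\Z_p$, we have $k\geq4$.

Suppose that $n$ is not a power of $p$, and let $q$ be the least prime divisor
of $n$ other than $p$. The Sylow $q$-subgroup of $G$ is cyclic, and either
$q=2$ or $|G|$ is odd. By Proposition \ref{prop:sylow}, $\Gamma$ is as in (i)
or (ii), or else $\Gamma\cong K_{m,m}-mK_2$ with $m=np/2$ odd, which is (iii).

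If $n=p^a$ with $a\geq2$, then $\Gamma$ is as in (i) or (ii) by Lemma
\ref{lem:higher}.

If $n=p$, then by Lemma \ref{lem:rational} the set $S\cup\{0\}$ is a union of
$r$ subgroups of order $p$, and $r\geq2$ because $\Gamma$ is connected. The
values $r=p+1$ and $r=p$ give $K_{p^2}$ and $K_{p\times p}$, and the remaining
values give (iv).
\end{proof}

\end{document}
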